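\documentclass[prd,aps,onecolumn,amsmath,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Ei{\mathrm{E}_{1}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\ath{\mathrm{artanh}\,}

\begin{document}

\title{Hamilton-Jacobi Theory of the Charged String Gas through the Hagedorn Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show from the exact spectrum that an ideal gas of type-II or heterotic strings, carrying all the charges of an arbitrary toroidal compactification with $d\geq3$ large dimensions, obeys a Hamilton-Jacobi equation with an error that vanishes in the thermodynamic limit. In a compact universe the equation holds uniformly from the critical region of the transition up to high energy densities. Its characteristic curves are found in closed form. The limiting temperature in the heterotic Hamiltonian is not always the Hagedorn temperature, because superextremal states can condense first. As a result the entropy of the gas near the non-BPS extremal limit exceeds that of a long string at leading order.
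\end{abstract}

\maketitle

\section{INTRODUCTION}

Since the work of Gibbs the first law of thermodynamics has been read as a statement of geometry: it makes the space of thermodynamic variables a {\it contact manifold} \cite{Arnold}. Rajeev observed that a family of substances sweeps out a hypersurface $F=0$ in this space, and that the equation of the hypersurface is a Hamilton-Jacobi equation \cite{Rajeev}. Hamilton-Jacobi methods in thermodynamics have been developed further in \cite{Coutant, deLeon, Ghosh}.

Joseph and Rajeev applied the idea to an ideal gas of strings \cite{JR}. They eliminated two parameters from approximate densities of states due to Deo, Jain and Tan \cite{DJT}, and obtained one Hamiltonian for a non-compact universe and another for a compact one. Energy was the only conserved quantity, and its density had to lie above the critical region. They left open the inclusion of other charges and the dynamics generated by $F$.

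For the charged gas the dependence of the Hagedorn temperature on the chemical potentials is known \cite{DJT, Bowick, BLT}. The closest work is that of Brower, Lowe and Tan \cite{BLT}, who found the leading large-energy form of the type-II density of states in contact with a charge reservoir, assuming the chemical potentials small enough for the sums to converge. In these treatments the charges move the Hagedorn singularity without changing its nature.

In this paper we derive the Hamilton-Jacobi equations of the charged gas from the exact spectrum, with control of all errors. For three large dimensions this means $12$ charges for type-II strings and $28$ for heterotic strings. We first find the true limiting temperature, Eq.~(\ref{eq:H}). For heterotic strings it falls below the Hagedorn temperature at large left-moving chemical potential, in every direction. We then obtain the Hamiltonians of the non-compact and compact universes, Eqs.~(\ref{eq:Fnc}) and (\ref{eq:Fc}). The second sums all the nearby singularities of the partition function and remains valid in the critical region. At zero charge both correct the Hamiltonians of \cite{JR}. Finally we integrate the characteristic equations, Eq.~(\ref{eq:solution}), and find the entropy at high density, Eq.~(\ref{eq:hopf}).

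Several ideas are borrowed. The Hagedorn singularity is described by the thermal scalar \cite{AW, BV, HP}, and we isolate it with the circle method of Hardy and Ramanujan. Our crossover functions are of the type known for the ideal Bose gas in a box \cite{Holthaus, Kocharovsky, CD}. The superextremal heterotic states are those of the weak gravity conjecture \cite{AMNV}, and a gas of BPS heterotic strings at fixed winding was studied in \cite{Papadodimas}.

\section{A Primer of earlier results}

On a phase space with contact form $\alpha=dS-p_{i}dq^{i}$, $i=1,\dots,n$, a substance is specified by a fundamental relation $S=\Phi(q)$, with $p_{i}=\partial\Phi/\partial q^{i}$. Let $\Phi$ depend on $n$ parameters $a_{j}$, and suppose that the {\it non-degeneracy condition} $\det(\partial^{2}\Phi/\partial q\,\partial a)\neq0$ holds. Eliminating the parameters leaves one relation $F(S,q,p)=0$, the Hamilton-Jacobi equation, of which $\Phi$ is a complete integral. Any Legendre transform of $\Phi$ may be used for this purpose. The {\it characteristic curves} of $F$ are the solutions of \cite{Rajeev}
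\beq
\label{eq:curves}
\frac{dq^{i}}{d\tau}=\frac{\partial F}{\partial p_{i}},\qquad
\frac{dp_{i}}{d\tau}=-\frac{\partial F}{\partial q^{i}}-p_{i}\frac{\partial F}{\partial S},\qquad
\frac{dS}{d\tau}=p_{i}\frac{\partial F}{\partial p_{i}}-F .
\eeq

The densities of states used in \cite{JR}, for $d$ non-compact and $d$ large compact dimensions respectively, are
\beq
\label{eq:old}
\Omega\simeq\frac{CV\,e^{\beta_{H}E+\lambda_{0}V}}{(E-\rho_{0}V)^{\nu}},\qquad
\Omega\simeq\beta_{H}e^{\beta_{H}E+a_{0}V}\Big[1-\frac{(\beta_{H}E)^{2d-1}}{(2d-1)!}e^{-B(E-\sigma_{0}V)}\Big].
\eeq
Here $\nu=\frac{d}{2}+1$, $\beta_{H}$ is the inverse Hagedorn temperature, and $B$ is the distance between the first two poles of the partition function. The parameters eliminated are $(\lambda_{0},\rho_{0})$ and $(a_{0},\sigma_{0})$. We use Eq.~(\ref{eq:old}) only for comparison.

\section{Hamilton-Jacobi Formalism for the Charged String Gas}

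We set $\alpha'=2$, and put $\omega=1$ for type-II and $\omega=2$ for heterotic strings. There are $d\geq3$ large dimensions. The other $9-d$ form a fixed torus with arbitrary metric, $B$-field and Wilson lines. The charge $\gamma=(\gamma_{L},\gamma_{R})$ of a string lies in an even self-dual lattice $\mathcal{L}$, of signature $(9-d,9-d)$ or $(25-d,9-d)$ \cite{Narain}. In the compact universe the large dimensions form a cubic torus of side $L$ and volume $V=L^{d}$. The energy of a string is given by
\beq
\label{eq:spectrum}
\epsilon^{2}=(k+W)^{2}+\gamma_{L}^{2}+2(N_{L}+1-\omega)=(k-W)^{2}+\gamma_{R}^{2}+2N_{R},
\eeq
where $k\in(2\pi/L)\mathbb{Z}^{d}$, $W=Lw/4\pi$ and $w\in\mathbb{Z}^{d}$. In the non-compact universe, as in \cite{JR}, $w=0$ and $\sum_{k}$ becomes $\int_{k}\equiv V\int d^{d}k/(2\pi)^{d}$. The states with $w=0$ fall into {\it species}, with $\epsilon^{2}=k^{2}+m^{2}$. The right and left oscillator traces are $f_{1}$ and $f_{\omega}$, where
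\beq
f_{1}(t)=\mathrm{Tr}\,e^{-2tN}=16\prod_{n\geq1}\coth^{8}(nt),\qquad
f_{2}(t)=\mathrm{Tr}\,e^{-2t(N-1)}=e^{2t}\prod_{n\geq1}(1-e^{-2nt})^{-24}.
\eeq
Half the states at each level are bosons, so that
\beq
\label{eq:Z}
\ln Z(\beta,V,\mu)=\sum\ath X,\qquad X=e^{-\beta\epsilon-\mu\cdot\gamma},\qquad
\mu\cdot\gamma=\mu_{L}\cdot\gamma_{L}+\mu_{R}\cdot\gamma_{R}.
\eeq
States of zero energy are omitted from the sum. There are $2b$ massless species, with $b=128$ for type-II strings and $b=192$ for heterotic strings on a generic torus. If some massless species are charged, $Z$ exists only for $\mu$ orthogonal to their charges, and we restrict $\mu$ to that subspace. Let $r$ be the number of independent components of $\mu$.

The gas has fixed energy and is in contact with a charge reservoir, as in \cite{BLT}. A discrete spectrum has a differentiable entropy only at a finite energy resolution, which we take to be a Gaussian of any fixed width $\eta>0$:
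\beq
\label{eq:Omega}
\Omega(E,V,\mu)=\int\frac{d\beta}{2\pi i}\,e^{\beta E+\eta^{2}\beta^{2}/2}\,Z(\beta,V,\mu).
\eeq
With $\hat{S}=\ln\Omega$, the mean charge and the entropy are $Q=-\partial\hat{S}/\partial\mu$ and $S=\hat{S}+\mu\cdot Q$. The first law is
\beq
\label{eq:first}
\alpha\equiv dS-p_{E}dE-p_{V}dV-p_{Q}\cdot dQ=0,\qquad
p_{E}=\frac{\partial\hat{S}}{\partial E}=\frac{1}{T},\quad p_{V}=\frac{\partial\hat{S}}{\partial V}=\frac{P}{T},\quad p_{Q}=\mu .
\eeq
Limits are taken at fixed $\mu$ and bounded $E/V$. The letters $c$ and $C$ denote positive constants independent of $V$.

\subsection{The Limiting Temperature}

The known inverse Hagedorn temperature \cite{DJT, BLT} is
\beq
\beta_{H}(\mu)=B_{L}+B_{R},\qquad B_{L}=\sqrt{4\pi^{2}\omega+\mu_{L}^{2}},\qquad B_{R}=\sqrt{4\pi^{2}+\mu_{R}^{2}}.
\eeq
Let $Z_{1}$ be the sum of $X$ over all states except the massless species. In terms of $\mathcal{K}(t)=\sum e^{-t\epsilon^{2}-\mu\cdot\gamma}$, summed over the whole spectrum (\ref{eq:spectrum}),
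\beq
\label{eq:Z1}
Z_{1}=\int_{0}^{\infty}\frac{\beta\,dt}{2\sqrt{\pi}\,t^{3/2}}\,e^{-\beta^{2}/4t}\,\big[\mathcal{K}(t)-2b\,\vartheta(t)\big],\qquad
\vartheta(t)\equiv\sum_{k}e^{-tk^{2}}=\frac{V}{(4\pi t)^{d/2}}\sum_{l\in\mathbb{Z}^{d}}e^{-L^{2}l^{2}/4t}.
\eeq
Before level matching, the two expressions in Eq.~(\ref{eq:spectrum}) differ by an even integer. Hence
\beq
\label{eq:K}
\mathcal{K}(t)=\frac{t}{\pi}\int_{-\pi/2t}^{\pi/2t}d\xi\;f_{\omega}(t_{L})f_{1}(t_{R})\,\Theta_{\rm int}\,\Theta_{\rm ext},\qquad
t_{L}=\theta t,\quad t_{R}=(1-\theta)t,\quad \theta=\frac{B_{L}}{\beta_{H}}+i\xi,
\eeq
with $\Theta_{\rm int}=\sum_{\gamma}e^{-t_{L}\gamma_{L}^{2}-t_{R}\gamma_{R}^{2}-\mu\cdot\gamma}$ and $\Theta_{\rm ext}=\sum_{k,w}e^{-t_{L}(k+W)^{2}-t_{R}(k-W)^{2}}$.

Put $u=\pi^{2}/[t\theta(1-\theta)]$. For $t\leq1$ and $|\xi|\leq\xi_{0}$, with $\xi_{0}$ small and fixed, the modular transformation of the $f$'s and Poisson summation over $\mathcal{L}$ give
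\beq
\label{eq:major}
f_{\omega}(t_{L})f_{1}(t_{R})\,\Theta_{\rm int}=\Big(\frac{t}{u}\Big)^{\frac{d-1}{2}}\exp\Big(\frac{B_{L}^{2}}{4t_{L}}+\frac{B_{R}^{2}}{4t_{R}}\Big)\big[1+O(e^{-c/t})\big].
\eeq
Indeed, a non-zero dual vector $\gamma'$ has relative weight at most $\exp[(-c|\gamma'|^{2}+C\xi_{0}|\gamma'|)/t]$. Poisson summation over $k$ gives
\beq
\label{eq:ext}
\Theta_{\rm ext}=\frac{V}{(4\pi t)^{d/2}}\sum_{l,w}\exp\Big[-\frac{L^{2}l^{2}}{4t}-\frac{L^{2}w^{2}}{4u}+i(2\theta-1)\frac{L^{2}\,l\cdot w}{4\pi}\Big].
\eeq
For $t\leq1$ we therefore have
\bea
\label{eq:extA}
\Theta_{\rm ext}&=&V(4\pi t)^{-d/2}+O(Vt^{-d}e^{-ctL^{2}})\qquad\textrm{for all }\xi,\\
\label{eq:extB}
\Theta_{\rm ext}&=&(u/t)^{d/2}\vartheta(u)+O(Vt^{-d}e^{-cL^{2}/t})\qquad\textrm{for }|\xi|\leq\xi_{0}.
\eea
For the first estimate, bound the $w\neq0$ terms of the defining sum by $e^{-ct(k^{2}+W^{2})}$. For the second, bound the $l\neq0$ terms of Eq.~(\ref{eq:ext}) by $e^{-cL^{2}(l^{2}/t+tw^{2})}$. In the non-compact universe only $l=w=0$ is present and there are no remainders.

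The integrand of Eq.~(\ref{eq:K}) is largest in modulus at $\xi=0$. So $\mathcal{K}(t)\leq CVt^{-C}e^{\beta_{H}^{2}/4t}$ for $t\leq1$, and $\mathcal{K}(t)\leq\mathcal{K}(1)$ for $t\geq1$. It follows that
\beq
\label{eq:crude}
Z_{1}(\beta,\mu)\leq CV\qquad\textrm{for each }\beta>\beta_{H}(\mu).
\eeq

For $Z$ to be finite we also need $X<1$ for every state. Equation (\ref{eq:spectrum}) gives
\beq
\label{eq:charge}
-\mu\cdot\gamma\leq|\mu_{L}|\sqrt{\epsilon^{2}+2}+|\mu_{R}|\,\epsilon .
\eeq
Since $\beta_{H}>|\mu_{L}|+|\mu_{R}|$, all heavy states have $\beta_{H}\epsilon+\mu\cdot\gamma\geq c\epsilon$. At large $L$ this includes the states with $w\neq0$, which have $\epsilon\geq cL$. Thus $Z$ is finite for $\beta>H(\mu)$, where
\beq
\label{eq:H}
H(\mu)=\max\Big\{\beta_{H}(\mu),\ \sup_{\rm massive\ species}\frac{-\mu\cdot\gamma}{m}\Big\}.
\eeq
We shall see that $Z$ is singular at $\beta=H$, so $1/H$ is the limiting temperature.

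A species can reach $\beta_{H}$ in Eq.~(\ref{eq:H}) only if $|\gamma_{L}|>m$. There are none for type-II strings, and then $H=\beta_{H}$. For heterotic strings these are the superextremal species with $N_{L}=0$. They exist for every $\gamma$ with $\gamma_{L}^{2}-\gamma_{R}^{2}\geq2$, and have $m^{2}=\gamma_{L}^{2}-2$. By Eq.~(\ref{eq:charge}) only the finitely many with $m<|\mu_{L}|/2\pi$ can matter. The graph of the convex function $H$ thus consists of a curved {\it Hagedorn sheet} and a locally finite set of flat {\it walls}, on which a species Bose condenses.

The walls cut off the sheet in every left-moving direction. Let $e$ be a left-moving unit vector. The quotient of charge space by $\mathcal{L}$ is compact, so two of the points $(3ne,0)$, $n=0,1,2,\dots$, lie at a distance less than one modulo $\mathcal{L}$. Some $\gamma\in\mathcal{L}$ therefore lies at a distance less than one from a point $(3ne,0)$ with $n\geq1$. It obeys $\gamma_{L}\cdot e>2$, $\gamma_{R}^{2}<1$ and $\gamma_{L}^{2}<(\gamma_{L}\cdot e)^{2}+1$. It thus labels a superextremal species with $\gamma_{L}\cdot e>m>0$. This condition is open in $e$, and the unit sphere is compact. Hence for each heterotic torus there is a $\delta_{1}>0$ with
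\beq
\label{eq:walls}
H(\mu)\geq(1+\delta_{1})|\mu_{L}|-|\mu_{R}|.
\eeq
(This is a form of the convex hull condition of \cite{CR}.) On the other hand $\beta_{H}(\mu)\leq|\mu_{L}|+|\mu_{R}|+\beta_{H}(0)$. So {\it the heterotic Hagedorn sheet is confined to the region} $\delta_{1}|\mu_{L}|\leq2|\mu_{R}|+\beta_{H}(0)$.

\subsection{The Partition Function near the Limiting Temperature}

Let $j$ label the entries that attain the maximum in Eq.~(\ref{eq:H}): the sheet, or walls with distinct charges $\gamma$. For generic $\mu$ there is just one. To each we assign a multiplicity $g_{j}$, a function $M_{j}^{2}(\beta)$ that vanishes at $\beta=H$, and the slope $a_{j}>0$ of this function there:
\bea
\label{eq:sheet}
\textrm{sheet:}&&g_{j}=1,\qquad M_{j}^{2}=\frac{(\beta^{2}-\beta_{H}^{2})\,[\beta^{2}-(B_{L}-B_{R})^{2}]}{16\pi^{2}\beta^{2}},\qquad a_{j}=\frac{B_{L}B_{R}}{2\pi^{2}\beta_{H}},\\
\label{eq:wall}
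\textrm{wall:}&&g_{j}=\tfrac{1}{2}d_{R},\qquad M_{j}^{2}=m^{2}-\frac{(\mu\cdot\gamma)^{2}}{\beta^{2}},\qquad a_{j}=\frac{2m^{2}}{H}.
\eea
Here $d_{R}$ is the right-moving degeneracy at level $N_{R}=\frac{1}{2}(\gamma_{L}^{2}-\gamma_{R}^{2})-1$, so that $g_{j}=8$ for a BPS wall. We write
\beq
s=\beta-H,\qquad g=\sum_{j}g_{j},\qquad A=\sum_{j}g_{j}\Big(\frac{a_{j}}{4\pi}\Big)^{d/2}.
\eeq

We need some special functions. Let $\Ei(z)=\int_{1}^{\infty}e^{-uz}du/u$, for which $\Ei(z)+\ln z$ is entire. Up to an entire function, $V^{-1}\int_{k}\Ei(k^{2}+z)$ equals
\beq
J(z)=\Gamma(-\tfrac{d}{2})\Big(\frac{z}{4\pi}\Big)^{d/2}\quad(d\textrm{ odd}),\qquad
J(z)=-\frac{\ln z}{(d/2)!}\Big(\frac{-z}{4\pi}\Big)^{d/2}\quad(d\textrm{ even}).
\eeq
The second form of $\vartheta$ in Eq.~(\ref{eq:Z1}) gives
\beq
\label{eq:Y}
\Big(\sum_{k}-\int_{k}\Big)\Ei(k^{2}+z)=Y(L^{2}z)+O(e^{-cL}),\qquad
Y(z)=2\sum_{l\neq0}\Big(\frac{\sqrt{z}}{2\pi|l|}\Big)^{d/2}K_{d/2}(|l|\sqrt{z}),
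\eeq
where $K_{d/2}$ is a Bessel function. The remainder comes from $0<u<1$ and is entire in $z$. Consequently
\beq
U(z)=Y(z)+J(z)+\ln z
\eeq
is analytic away from $(-\infty,-4\pi^{2}]$. Also $Y$ and $zY'$ are bounded for $|z|\geq1$, $|\arg z|\leq3\pi/4$.

We now show the following for small $|s|$ off the negative axis. In the non-compact universe $\ln Z=V\Pi$, with
\beq
\label{eq:Pi}
\Pi=\lambda_{0}-\rho_{0}s+\chi(s),\qquad \chi(s)=\sum_{j}g_{j}J(M_{j}^{2})+s^{2}h(s),
\eeq
where $h$ is analytic at $s=0$. This defines $\lambda_{0}(\mu)$ and $\rho_{0}(\mu)$ without any cutoff. In the compact universe
\beq
\label{eq:Zc}
\ln Z=V\Pi+\sum_{j}g_{j}Y(L^{2}M_{j}^{2})+b\Big[\ln\frac{\beta}{2L}+\frac{U(0)}{2}\Big]+O(e^{-cL}).
\eeq
The remainder is analytic in a fixed disc about $s=0$, and its $L$ derivative obeys the same bound.

Call a term {\it regular} if it equals $V$ times an analytic function of $s$, the same in both universes, plus a remainder of this kind in the compact one. In the estimates below, differentiation in $L$ only inserts powers that the exponentials absorb. By Eq.~(\ref{eq:Y}) it suffices to show that $\ln Z$ is the sum of $\sum_{j}g_{j}\sum_{k}\Ei(k^{2}+M_{j}^{2})$, regular terms and, in the compact case, the term proportional to $b$.

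{\it The one-string sum.} Suppose first that $H=\beta_{H}$. In the range $t\geq1$ of Eq.~(\ref{eq:Z1}), the states with $w\neq0$ contribute at most $e^{-ctL^{2}}\mathcal{K}(\frac{1}{2})$ to $\mathcal{K}$. The massive species contribute $O(e^{-ct})\vartheta(t)$, where
\beq
\label{eq:theta}
\vartheta(t)=V(4\pi t)^{-d/2}+O(Ve^{-L^{2}/8t}),\qquad t\geq1 .
\eeq
Since $t+L^{2}/t\geq2L$, this range is regular.

Next let $t\leq1$ and $|\xi|\geq\xi_{0}$. The expansion of $\ln f_{1}$ in $z=e^{-2t_{R}}$ has positive coefficients, and $|1-z|^{2}=(1-|z|)^{2}+4|z|\sin^{2}t\xi$. Therefore
\beq
\ln f_{1}(\re t_{R})-\ln|f_{1}(t_{R})|\geq16\Big(\frac{|z|}{1-|z|}-\frac{|z|}{|1-z|}\Big)\geq\frac{c}{t}.
\eeq
This range of $\xi$ thus gains a factor $e^{-c/t}$, as does the error term in Eq.~(\ref{eq:major}). Their $t$ integrals converge in a disc about $\beta_{H}$. They are regular by Eq.~(\ref{eq:extA}), since $1/t+tL^{2}\geq2L$.

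In the main term we use Eq.~(\ref{eq:extB}), whose remainder contributes $O(e^{-cL})$, and change variable from $t$ to $u$. What is left of $Z_{1}$ is
\beq
\frac{\beta}{2\pi^{3/2}}\int_{-\xi_{0}}^{\xi_{0}}d\xi\int\frac{du}{\sqrt{u}}\,\vartheta(u)\,e^{-uR/4\pi^{2}},\qquad
R=\beta_{H}^{2}\xi^{2}+(\beta^{2}-\beta_{H}^{2})\,\theta(1-\theta),
\eeq
where $u$ runs along the ray from $u_{0}=\pi^{2}/[\theta(1-\theta)]$ to infinity. For real $\beta>\beta_{H}$ we have $\re(uR)>0$ on this ray and on the positive axis, and hence between them. We may then replace the ray by the segment from $u_{0}$ to $1$, which is regular, followed by $[1,\infty)$.

On $[1,\infty)$ we extend the $\xi$ integral to the whole line. The added part is regular by Eq.~(\ref{eq:theta}), because $\re R\geq c\xi^{2}$ for $|\xi|\geq\xi_{0}$ and small $|s|$. Now $R$ is quadratic in $\xi$, with leading coefficient $\beta^{2}$ and stationary value $4\pi^{2}M_{j}^{2}$, where $M_{j}^{2}$ is given by Eq.~(\ref{eq:sheet}). The Gaussian integral gives
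\beq
Z_{1}=\int_{1}^{\infty}\frac{du}{u}\,\vartheta(u)\,e^{-uM_{j}^{2}}+\textrm{regular}=\sum_{k}\Ei(k^{2}+M_{j}^{2})+\textrm{regular},
\eeq
first for real $s>0$ and then by analytic continuation.

{\it Quantum statistics.} Apart from the massless species, it remains to sum $\ath X-X$ if $H=\beta_{H}$, and $\ath X$ if $H>\beta_{H}$. Except for the species on a critical wall we have $|X|\leq1-c$, so these terms are $O(|X|^{3})$ and $O(|X|)$ respectively. By Eq.~(\ref{eq:crude}) and the inequality $3\beta_{H}(\mu)>\beta_{H}(3\mu)$, the sum of their moduli stays $O(V)$ when a factor $e^{c\epsilon}$ is inserted. The states with $w\neq0$ therefore give $O(e^{-cL})$. For the massive species the summand is analytic in a common strip $|\im k|<c$ and obeys the same bound there. Poisson summation then replaces $\sum_{k}$ by $\int_{k}$ with an error $O(e^{-cL})$. All these terms are regular.

For each of the $2g_{j}$ species on a critical wall, $1-X$ is $k^{2}+M_{j}^{2}$ times a non-vanishing analytic function near $k=s=0$. After subtracting $\frac{1}{2}\Ei(k^{2}+M_{j}^{2})$ the summand is again analytic and exponentially decreasing in a strip. The wall thus contributes $g_{j}\sum_{k}\Ei(k^{2}+M_{j}^{2})$ and a regular term.

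{\it Massless species.} These give $b\sum_{k\neq0}\ln\coth(\beta|k|/2)$. The function $\ln\coth(\beta|k|/2)-\frac{1}{2}\Ei(k^{2})$ is analytic and exponentially decreasing in a strip, so its sum over all $k$ is regular. Its value at $k=0$, which must be removed, is $\ln(2/\beta)+\frac{1}{2}c_{E}$, where $c_{E}$ is Euler's constant. The limit $z\to0$ of Eq.~(\ref{eq:Y}) gives $(\sum_{k\neq0}-\int_{k})\Ei(k^{2})=U(0)+c_{E}-2\ln L+O(e^{-cL})$. Together these produce the term proportional to $b$. This proves Eqs.~(\ref{eq:Pi}) and (\ref{eq:Zc}).

Finally, we show that only small $s$ matters in Eq.~(\ref{eq:Omega}). Write
\beq
\label{eq:star}
\Omega=e^{HE+\lambda_{0}V}\,\Omega_{*}(\bar{E},V,\mu),\qquad \bar{E}=E-\rho_{0}V,
\eeq
and integrate along $\beta=\beta_{1}+i\beta_{2}$ with $\beta_{1}=H+1/V$. The function $\ln Z$ is the Laplace transform of a positive measure. Keeping only one massless term gives
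\beq
\ln Z(\beta_{1})-\re\ln Z(\beta)\geq\sum_{k}e^{-\beta_{1}|k|}\,(1-\cos\beta_{2}|k|).
\eeq
For any fixed $\delta>0$ the corresponding integral is at least $cV$ when $|\beta_{2}|\geq\delta$, and the sum differs from it by $O(V(1+|\beta_{2}|)/L)$. So the integrand of Eq.~(\ref{eq:Omega}) is suppressed by $e^{-cV}$ for $\delta\leq|\beta_{2}|\leq cL$. Beyond that range the Gaussian suppresses it by $e^{-cL^{2}}$. By Eqs.~(\ref{eq:Pi}) and (\ref{eq:Zc}), $Z(\beta_{1})\leq V^{C}e^{\lambda_{0}V}$. Hence {\it the range $|\im s|\geq\delta$ contributes $O(e^{-cL^{2}})$ to $\Omega_{*}$}, where $L=V^{1/d}$ in both universes. The same holds for the first derivatives of $\Omega_{*}$ in $\bar{E}$ and $V$, because $|L\partial_{L}\epsilon|\leq C\epsilon$ and, by convexity, $|\partial_{\beta}\ln Z|\leq2V\ln Z(H+1/2V)\leq CV^{2}$.

\subsection{Charged Strings in a Non-compact Universe}

Fix $\rho=E/V>\rho_{0}$. We deform the remaining piece of the contour to run along $\im s=\pm\delta$ and $\re s=-\delta$, and around the cut $[-\delta,0]$. Equation (\ref{eq:Pi}) gives $|\chi'(s)|\leq C|s|^{1/2}$, so for $\re s\leq0$
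\beq
\re[s\bar{E}+V\chi(s)]\leq V\,\re\chi(i\,\im s)+V(\rho-\rho_{0}-C\delta^{1/2})\,\re s .
\eeq
The first term on the right is never positive, and is at most $-cV$ at $\im s=\pm\delta$. For small $\delta$, therefore, only the cut survives:
\beq
\Omega_{*}=-\frac{1}{\pi}\int_{0}^{\delta}d\sigma\;e^{-\sigma\bar{E}+\eta^{2}(H-\sigma)^{2}/2}\;\im e^{V\chi(-\sigma+i0)}+O(e^{-cL^{2}}).
\eeq
On the cut, $\im\chi=-\pi A\sigma^{d/2}[1+O(\sigma)]/\Gamma(\nu)$ and $V|\chi|\leq CV\sigma^{3/2}\leq\sigma\bar{E}/2$. We rescale $\sigma$ by $1/\bar{E}$ and apply dominated convergence to the integral and to its derivatives. With $\tilde{A}=Ae^{\eta^{2}H^{2}/2}$, the fundamental relation is
\beq
\label{eq:Snc}
\hat{S}=HE+\lambda_{0}V+\ln\frac{\tilde{A}V}{\bar{E}^{\nu}}+o(1),
\eeq
and the equations of state are
\beq
\label{eq:eosnc}
\frac{1}{T}=H-\frac{\nu+o(1)}{\bar{E}},\qquad
\frac{P}{T}=\lambda_{0}+\frac{\nu\rho_{0}}{\bar{E}}+\frac{1+o(1)}{V}.
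\eeq

The two parameters of \cite{JR} have become two functions of $\mu$. A family with $r+2$ parameters is obtained by dropping the $o(1)$ terms, taking $\rho_{0}$ constant, and setting $\lambda_{0}=\lambda-n\cdot\mu$. The derivatives of $\hat{S}$ with respect to $\rho_{0}$, $\lambda$ and $n$ are $-V\partial_{\bar{E}}\ln\Omega_{*}$, $V$ and $-V\mu$. On each smooth piece of $H$ the matrix of mixed derivatives is therefore triangular, and
\beq
\label{eq:det}
\det\frac{\partial^{2}\hat{S}}{\partial(E,V,\mu)\,\partial(\rho_{0},\lambda,n)}=(-V)^{r+1}\,\frac{\partial^{2}\ln\Omega_{*}}{\partial\bar{E}^{2}}.
\eeq
The last factor is $\nu/\bar{E}^{2}$, so the family is non-degenerate.

Eliminating $\lambda_{0}$ and $\rho_{0}$, and using $\hat{S}=S-Q\cdot p_{Q}$, we arrive at the Hamilton-Jacobi equation
\beq
\label{eq:Fnc}
F\equiv Ep_{E}+Vp_{V}+Q\cdot p_{Q}-S+\ln\big[\tilde{A}(p_{Q})V\big]-\nu\ln\frac{\nu}{H(p_{Q})-p_{E}}+\nu-1=0 .
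\eeq
Without its remainder, Eq.~(\ref{eq:Snc}) solves this equation for arbitrary functions $\lambda_{0}(\mu)$ and $\rho_{0}(\mu)$. By Eqs.~(\ref{eq:Snc}) and (\ref{eq:eosnc}), {\it $F$ evaluated on the exact gas tends to zero as $V\to\infty$}, although its leading terms grow like $V$.

At $p_{Q}=0$ this is the non-compact equation of \cite{JR}, up to the additive constant in $S$ and one correction. That equation has $\nu\ln V$ in place of $\ln V$, because $\ln(V/\bar{E}^{\nu})$ was written there as $-\nu\ln(\bar{E}/V)$. As in the neutral case, the temperature lies above its limiting value and the specific heat is negative. We therefore turn to the compact universe.

\subsection{Charged Strings in a Compact Universe}

The width in energy of the critical region will turn out to be
\beq
\Delta=L^{2}\quad(d=3),\qquad \Delta=\sqrt{2AV\ln L}\quad(d=4),\qquad \Delta=\sqrt{2h(0)V}\quad(d\geq5).
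\eeq
For $d\geq5$, $2h(0)=\partial_{\beta}^{2}\Pi|_{\beta=H}$ is positive, being the second moment of a positive measure. Define $x=\bar{E}/\Delta$, $\kappa=V\partial_{V}\ln\Delta$ and
\beq
\label{eq:N}
N=e^{\eta^{2}H^{2}/2}\,\Delta^{g-1}\Big(\frac{He^{U(0)/2}}{2L}\Big)^{b}\prod_{j}\Big(\frac{e^{U(0)}}{a_{j}L^{2}}\Big)^{g_{j}}.
\eeq
The {\it crossover function} is
\beq
\label{eq:G}
G(x)=\int_{\re\zeta>0}\frac{d\zeta}{2\pi i}\,\frac{e^{\zeta x}}{\zeta^{g}}\,\varphi(\zeta),\qquad
\ln\varphi=\left\{\begin{array}{ll}\sum_{j}g_{j}[U(a_{j}\zeta)-U(0)],&d=3,\\[3pt] \zeta^{2}/2,&d\geq4.\end{array}\right.
\eeq
Write $\Omega_{*}=NG_{V}(x)$, $y_{V}=G_{V}'/G_{V}$ and $y=G'/G$. We shall show that for any fixed $x_{0}$, uniformly for $x\geq-x_{0}$ and bounded $E/V$,
\beq
\label{eq:conv}
\ln G_{V}-\ln G\to0,\qquad(1+|x|)(y_{V}-y)\to0,\qquad V\partial_{V}\ln G_{V}\big|_{x}\to0 .
\eeq
This range contains the critical region and all finite densities above it.

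{\it Convergence of the integrand.} With $s=\zeta/\Delta$, the function $G_{V}$ has the form (\ref{eq:G}) with $\varphi$ replaced by a function $\varphi_{V}$. By Eq.~(\ref{eq:Zc}),
\beq
\label{eq:phiV}
\ln\varphi_{V}=V\chi(s)+\sum_{j}g_{j}\big[Y(L^{2}M_{j}^{2})+\ln(a_{j}L^{2}s)-U(0)\big]+O(s)+O(e^{-cL}).
\eeq
Its only singularities at small $s$ are the real poles at $M_{j}^{2}=-k^{2}$, $k\neq0$. For large $V$ there are none in the region $|\re\zeta|\leq c_{1}$, $|\im s|\leq\delta$, where $c_{1}=\pi^{2}/\max_{j}a_{j}$. We divide this region at $L^{2}|s|=C_{0}$, with $C_{0}$ large.

For $L^{2}|s|\leq C_{0}$ we rewrite Eq.~(\ref{eq:phiV}) as
\beq
\ln\varphi_{V}=\sum_{j}g_{j}\big[U(L^{2}M_{j}^{2})-U(0)\big]+\Big\{Vs^{2}h(s)+\sum_{j}g_{j}\big[VJ(M_{j}^{2})-J(L^{2}M_{j}^{2})\big]\Big\}+O(s)+O(e^{-cL}).
\eeq
The difference of the $J$'s vanishes for odd $d$, and equals $2V(-M_{j}^{2}/4\pi)^{d/2}\ln L/(d/2)!$ for even $d$. For $d=3$ the first sum tends to $\ln\varphi$ and the braces are $O(1/L)$. For $d\geq4$ the braces equal $\frac{1}{2}\zeta^{2}[1+o(1)]$, while the first sum is bounded and tends to zero at fixed $\zeta$. Thus $\varphi_{V}\to\varphi$ locally uniformly in $\zeta$. Differentiating the same expressions at fixed $\zeta$ shows that $V\partial_{V}\ln\varphi_{V}$ tends to zero locally uniformly and is $O(1+|\zeta|^{2})$.

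For $L^{2}|s|\geq C_{0}$ the argument of $s$ is close to $\pm\pi/2$, so $Y$ and $zY'$ are bounded. The leading term of $\chi$ is $A\Gamma(-\frac{3}{2})s^{3/2}$ for $d=3$, $\frac{1}{2}As^{2}\ln(1/s)$ for $d=4$, and $h(0)s^{2}$ for $d\geq5$. For small $\delta$, in each case,
\beq
V\re\chi\leq-c|\zeta|^{3/2},\qquad V(|\chi|+|s\chi'|)\leq C|\zeta|^{2}.
\eeq
(For $d=4$ the first bound follows from $\ln(1/|s|)\geq\ln L$ when $|s|\leq1/L$, and from $|\zeta|\geq L$ otherwise.) Hence throughout the region
\beq
\label{eq:dom}
|\varphi_{V}|+|V\partial_{V}\varphi_{V}|\leq Ce^{-c|\zeta|^{3/2}}.
\eeq

{\it The crossover function.} For $d=3$, Eq.~(\ref{eq:Y}) gives $U''(z)=\sum_{l\neq0}(z+4\pi^{2}l^{2})^{-2}$. So $\varphi(\zeta)=\langle e^{-\zeta\Xi}\rangle$, where $\Xi$ is a constant plus a sum of independent centered exponential variables. There are $g_{j}$ of them with standard deviation $a_{j}/4\pi^{2}l^{2}$ for each $j$ and each $l\neq0$, and the sum converges in mean square. For $d\geq4$ the variable $\Xi$ is Gaussian. In both cases $G$ is the $g$-fold integral, from $-\infty$, of the density of $\Xi$.

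Log-concavity is preserved by convolutions and by limits in distribution \cite{Ibragimov}, so $G'$ is log-concave. It is also entire, since $\varphi$ obeys the bound (\ref{eq:dom}). It is therefore positive everywhere. The ratio $G''/G'$ is non-increasing. It is not constant on any half-line, for otherwise $G'$ would be an exponential on the whole line and would have no Laplace transform. Thus
\beq
\label{eq:concave}
\frac{G''(x)}{G'(x)}\,G(x)<\int_{-\infty}^{x}G''(x')\,dx'=G'(x),\qquad\textrm{that is,}\qquad\frac{dy}{dx}<0 .
\eeq
As $x\to-\infty$ we have $y\to\infty$, because the Laplace transform of $G$ converges for every $\zeta>0$.

{\it The contour shift.} Move the contour for $G_{V}$ to $\re\zeta=-c_{1}$. The horizontal segments at $\im s=\pm\delta$ give $O(e^{-cV})$, and we find
\beq
G_{V}(x)=P_{V}(x)+e^{-c_{1}x}I_{V}(x)+O(e^{-cL^{2}}).
\eeq
Here $P_{V}$ is the residue at $\zeta=0$, a polynomial of degree $g-1$, and $I_{V}$ is a Fourier integral. The function $G$ has the same decomposition, and its polynomial has leading term $x^{g-1}/(g-1)!$. The coefficients of $P_{V}$ converge. By Eq.~(\ref{eq:dom}), $I_{V}$ and $I_{V}'$ converge uniformly in $x$. In the same representation of $V\partial_{V}G_{V}$, the coefficients and the Fourier integral tend to zero. For $x\geq-x_{0}$ we have $G\geq c(1+|x|)^{g-1}$ and $(1+|x|)G'\leq CG$. Dividing by $G$ proves Eq.~(\ref{eq:conv}).

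The fundamental relation and the equations of state are therefore
\bea
\label{eq:Sc}
\hat{S}&=&HE+\lambda_{0}V+\ln N+\ln G(x)+o(1),\\
\label{eq:Tc}
\frac{1}{T}&=&H+\frac{y_{V}}{\Delta},\\
\label{eq:Pc}
\frac{E+PV}{T}&=&HE+\lambda_{0}V+V\partial_{V}\ln N+(1-\kappa)\,xy+o(1).
\eea
The last factor of the determinant (\ref{eq:det}) is now $\Delta^{-2}dy/dx$. By Eq.~(\ref{eq:concave}) the family is non-degenerate at every energy, and its members have positive specific heat. Since $y\to0$ as $x\to\infty$, the map $x\mapsto y$ has a smooth inverse $x(y)$ on the whole half-line $y>0$.

We can thus eliminate $\lambda_{0}$ and $\rho_{0}$ globally. The Hamilton-Jacobi equation is
\beq
\label{eq:Fc}
F\equiv Ep_{E}+Vp_{V}+Q\cdot p_{Q}-S+\ln N-V\partial_{V}\ln N+\Psi\big(\Delta\,[p_{E}-H(p_{Q})]\big)=0,
\eeq
where $N$, $\Delta$ and $G$ are evaluated at $\mu=p_{Q}$, and
\beq
\Psi(y)=\ln G(x(y))-(1-\kappa)\,y\,x(y).
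\eeq
For $g=1$, $\Psi$ tends to zero as $y\to0$, and we extend it by zero to $y\leq0$.

On the exact gas, Eqs.~(\ref{eq:Sc})--(\ref{eq:Pc}) give $F=\Psi(y_{V})-\Psi(y)+o(1)$, with $y$ bounded. Both $\ln G+(g-1)\ln y$ and $xy$ have finite limits as $y\to0$, so they are uniformly continuous in $y$. For $g\geq2$ we also have $y\geq c/(1+|x|)$, and then $y_{V}/y\to1$ by Eq.~(\ref{eq:conv}). We conclude that {\it $F$ evaluated on the exact gas tends to zero, uniformly for $\bar{E}\geq-x_{0}\Delta$ and bounded $E/V$}. For $d=3$ and $d=4$ every ingredient of $F$ is explicit. For $d\geq5$ the width $\Delta$ contains the critical specific heat, through $h(0)$.

To compare with \cite{JR}, take $d=3$ and a point of the Hagedorn sheet, where $g=1$ and there is a single slope $a$. The shift of the temperature is exponentially small at high density, but we can still resolve it. Move the contour further, to $\re\zeta=-6\pi^{2}/a$, where Eq.~(\ref{eq:dom}) holds for the same reasons. It crosses one pole, of order six, at $\zeta=-4\pi^{2}/a+O(L^{-2})$. The pole at the origin does not contribute to $G_{V}'$. Since $x\leq CL$, both the displacement of the pole and the error $O(e^{-cL^{2}})$ are negligible. Thus $G_{V}'-G'=o(1)(1+|x|)^{5}e^{-4\pi^{2}x/a}$. The positive function $G'$ is asymptotic to $Cx^{5}e^{-4\pi^{2}x/a}$, so uniformly in the same range
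\beq
\frac{1}{T}-\beta_{H}=\frac{G'(x)}{L^{2}G(x)}\,[1+o(1)],\qquad\textrm{with}\quad 1-G(x)\sim Cx^{5}e^{-4\pi^{2}x/a}\quad(x\to\infty).
\eeq
At $\mu=0$ the exponent agrees with Eq.~(\ref{eq:old}), since $B\simeq4\pi^{2}/aL^{2}$. The prefactor, however, is a power of $B\bar{E}$ and not of $\beta_{H}E$. The factor $N\propto L^{-b-2}$ is also missing from Eq.~(\ref{eq:old}). Equation (\ref{eq:Fc}) therefore corrects the compact Hamiltonian of \cite{JR} even for the neutral gas at high density.

\subsection{The Characteristic Curves}

Both Hamiltonians have the form
\beq
\label{eq:Fgen}
F=Ep_{E}+Vp_{V}+Q\cdot p_{Q}-S+\Lambda-V\partial_{V}\Lambda,
\eeq
where $\Lambda(V,p_{E},p_{Q})$ is the Legendre transform in $\bar{E}$ of the limiting form of $\ln\Omega_{*}$:
\beq
\Lambda=\ln(\tilde{A}V)-\nu\ln\frac{\nu}{H-p_{E}}+\nu\quad\textrm{(non-compact)},\qquad
\Lambda=\ln N+\ln G(x)-xy\quad\textrm{(compact)}.
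\eeq
In the second case $y=\Delta(p_{E}-H)$ and $x=x(y)$, so that $V\partial_{V}\Lambda=V\partial_{V}\ln N-\kappa xy$.

On each smooth piece of $H$, Eq.~(\ref{eq:curves}) becomes
\beq
\dot{p}_{E}=0,\quad\dot{p}_{Q}=0,\quad\dot{V}=V,\quad\dot{p}_{V}=V\partial_{V}^{2}\Lambda,\quad
\dot{E}=E+(1-V\partial_{V})\frac{\partial\Lambda}{\partial p_{E}},\quad
\dot{Q}=Q+(1-V\partial_{V})\frac{\partial\Lambda}{\partial p_{Q}}.
\eeq
The general solution, as one checks by substitution, is
\beq
\label{eq:solution}
V=V_{0}e^{\tau},\qquad E=\rho_{0}V-\frac{\partial\Lambda}{\partial p_{E}},\qquad
Q=nV-\frac{\partial\Lambda}{\partial p_{Q}},\qquad p_{V}=\pi_{0}+\partial_{V}\Lambda,
\eeq
with $S$ fixed by $F=0$. The hypersurface has dimension $2r+4$ and carries the $2r+3$ independent integrals $p_{E}$, $p_{Q}$, $\rho_{0}$, $n$ and $\pi_{0}$, the largest possible number. {\it The characteristics are expansions at constant temperature and chemical potentials, and the `time' of the dynamics is $\ln V$.}

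There is a simple reason for this integrability. The transformation
\beq
E'=E+\frac{\partial\Lambda}{\partial p_{E}},\quad Q'=Q+\frac{\partial\Lambda}{\partial p_{Q}},\quad p_{V}'=p_{V}-\partial_{V}\Lambda,\quad
S'=S-\Lambda+p_{E}\frac{\partial\Lambda}{\partial p_{E}}+p_{Q}\cdot\frac{\partial\Lambda}{\partial p_{Q}}
\eeq
preserves the form $\alpha$ of Eq.~(\ref{eq:first}). It turns $F=0$ into $S'=E'p_{E}+Vp_{V}'+Q'\cdot p_{Q}$, which is Euler's relation for an extensive substance.

\subsection{The Entropy at High Density}

Take a torus without charged massless species, and let first $V$ and then $E/V$ tend to infinity. In either universe $\hat{S}/E\to H(\mu)$. Since $\hat{S}$ is convex in $\mu$, its values on a finite grid control it on a compact set, and the convergence is locally uniform. Also $S=\min_{\mu}(\hat{S}+\mu\cdot Q)$. At fixed $v=Q/E$ we therefore obtain
\beq
\label{eq:hopf}
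\frac{S}{E}\to\min_{\mu}\,[H(\mu)+\mu\cdot v]
\eeq
in the interior of the set where the right side is finite. This includes the charges at which a long string coexists with condensates.

If $H$ is replaced by $\beta_{H}$, the minimum is the familiar entropy per unit energy of one long string,
\beq
\label{eq:single}
2\pi\sqrt{\omega(1-v_{L}^{2})}+2\pi\sqrt{1-v_{R}^{2}}.
\eeq
It is attained only at $\mu_{L}=-2\pi\sqrt{\omega}\,v_{L}/\sqrt{1-v_{L}^{2}}$, $\mu_{R}=-2\pi v_{R}/\sqrt{1-v_{R}^{2}}$. Since $H\geq\beta_{H}$, the two entropies agree if this point lies on the Hagedorn sheet, and Eq.~(\ref{eq:hopf}) is strictly larger if it does not. For type-II strings they always agree.

For heterotic strings, fix $|v_{R}|<1$ and let $|v_{L}|\to1$. Then $|\mu_{L}|\to\infty$ at fixed $\mu_{R}$, and by Eq.~(\ref{eq:walls}) the point leaves the sheet. So {\it near the non-BPS extremal limit, in every charge direction, the entropy of the heterotic gas exceeds that of a long string by an amount proportional to $E$}. The gas can also pass this limit. Averaging Eq.~(\ref{eq:walls}), with weight $\frac{1}{2}(1-|v_{R}|)$, against $H\geq|\mu_{L}|+|\mu_{R}|$ shows that Eq.~(\ref{eq:hopf}) is finite for all $|v_{L}|<1+\frac{1}{2}\delta_{1}(1-|v_{R}|)$.

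\section{Conclusions}

We have obtained the Hamilton-Jacobi equations of the ideal type-II and heterotic string gases from their exact spectra, with all the charges of the small torus included, and have solved their characteristic equations. This answers the questions about charges and dynamics raised in \cite{JR}. In a compact universe the hypersurface is non-degenerate at every energy, and it describes the gas from the critical region upwards. The heterotic Hamiltonian has branches on which a Bose condensate replaces the long string, and these change the entropy at leading order.

The results have definite limits. Interactions, including gravity and the Gauss law, are neglected. The charges are fixed only on average, and the momenta and windings along the large dimensions are unconstrained. The $o(1)$ estimates are proved at fixed $\mu$. They are not uniform as $\mu$ approaches an edge where two pieces of $H$ meet, and for a general mixture of phases we have established only the leading entropy (\ref{eq:hopf}). For $d\geq4$ we have not resolved the exponentially small shift of the temperature at high density. The bosonic string, whose tachyon leaves $Z$ undefined, is not covered.

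The normal form (\ref{eq:Fgen}) may be a convenient starting point for the quantum thermodynamics of the string gas, which remains open.

\end{document}
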